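\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\begin{document}

\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\End{{\rm End}} \def\Aut{{\rm Aut}} \def\Tr{{\rm Tr}} \def\Sym{{\rm Sym}}
\def\ZZ{{\mathcal Z}} \def\II{{\mathcal I}} \def\PP{{\mathcal P}}
\def\CC{{\mathcal C}} \def\BB{{\mathcal B}} \def\nn{{\mathfrak n}}
\def\bp{\bar p} \def\bq{\bar q} \def\be{\bar e}

\title{\bf Unique factorization of groups up to commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that any two virtual direct decompositions of a finitely generated group have refinements which agree up to commensurability. No chain condition and no hypothesis on the center is needed. Hence a virtual decomposition into strongly indecomposable factors is unique up to commensurability. This extends a theorem of Paris from Coxeter groups to all finitely generated groups.

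\medskip\noindent
A finitely generated group which is linear, or has finite asymptotic dimension, or has finite rational homological dimension, is shown to be virtually a product of virtually indecomposable groups. Up to commensurability, such a group therefore factors uniquely and can be cancelled from any direct product.

\medskip\noindent
We also prove that refinement is the only general law: every countable conical refinement monoid is a divisor-closed submonoid of the monoid of commensurability classes of finitely generated groups.
\end{abstract}


\section{Introduction}

Two groups $G$ and $H$ are {\it commensurable}, written $G\sim H$, if they have isomorphic subgroups of finite index. A {\it virtual decomposition} of $G$ is a finite family $(A_1,\dots,A_m)$ of subgroups which generate their direct product $A_1\times\dots\times A_m$, this product having finite index in $G$. An infinite group is {\it virtually indecomposable} if it is not commensurable with a product of two infinite groups. A {\it virtual Remak decomposition} is a virtual decomposition whose factors are virtually indecomposable.

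Following Paris \cite{Paris}, call an infinite group {\it strongly indecomposable} if none of its finite index subgroups is a product of two non-trivial groups. Such a group is virtually indecomposable, and the two notions agree for torsion-free groups. A virtual decomposition with strongly indecomposable factors is a {\it virtual strong Remak decomposition}.

By the Krull-Remak-Schmidt theorem, a finite group is a product of indecomposable groups in essentially one way. This fails badly for finitely generated groups. For all $m,n\ge2$, Baumslag \cite{Baum} found a finitely generated torsion-free nilpotent group which is a product of $m$ indecomposable groups and also of $n$ others. Further examples are discussed in \cite{CorHar}. On the other hand, Paris proved that every Coxeter group has a virtual strong Remak decomposition, and that its factors are unique up to commensurability \cite[Theorem 6.1]{Paris}. He observed that little was known for other groups, and proposed the question as one of interest for the study of commensurability.

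We answer the uniqueness question for all finitely generated groups. Our main result (Theorem 3.1 and Corollary 3.2) says that, if
\[
A_1\times\dots\times A_m\ \sim\ B_1\times\dots\times B_n
\]
and these groups are finitely generated, then there are groups $C_{ij}$ such that
\[
A_i\sim\prod_j C_{ij}\qquad\text{and}\qquad B_j\sim\prod_i C_{ij}
\]
for all $i,j$. In particular, {\it a finitely generated group has at most one virtual Remak decomposition, up to commensurability and order of the factors} (Theorem 4.1). So the non-uniqueness in examples such as Baumslag's always disappears when one passes to finite index subgroups and refines.

Existence needs a hypothesis, because Grigorchuk's group is commensurable with its own square \cite[Chapter VIII]{Harpe}. We prove it for finitely generated groups which are linear over a field, or have finite asymptotic dimension, or have finite rational homological dimension (Theorem 4.2). If $C$ is such a group and $A,B$ are arbitrary groups, it follows that
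\[
A\times C\sim B\times C\ \Rightarrow\ A\sim B\,,\qquad\qquad B^n\sim C^n\ \Rightarrow\ B\sim C\,.
\]

We also determine what can happen when existence fails. The commensurability classes of finitely generated groups form a commutative monoid $\CC$ under the direct product. Theorem 5.1 identifies the countable divisor-closed submonoids of $\CC$: up to isomorphism, they are exactly the countable conical refinement monoids. Finally, Section 6 shows that uniqueness is lost if ``finitely generated'' is weakened to ``countable'', or if commensurability is weakened to quasi-isometry.

The closest earlier results are the following. J\'onsson \cite{Jons} proved unique factorization up to quasi-isomorphism for torsion-free abelian groups of finite rank. For nilpotent groups, uniqueness up to commensurability amounts to the Krull-Schmidt theorem for rational Lie algebras (see \cite{BaMiOs}, and \cite{DerVan} for related work on solvable minimax groups). When all finite index subgroups have trivial center, refinement follows from a well-known argument with centralizers (compare \cite{CorHar}, \cite{CaReWi}). For groups with finitely generated abelianization and the maximal condition on direct factors, Oger \cite{Oger}, extending work of Hirshon, proved uniqueness and cancellation theorems modulo infinite cyclic factors. These concern the decompositions of one fixed group.

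In our situation the two decompositions belong to different finite index subgroups, the center may be infinitely generated, and both the center and the first Betti number may keep growing as one passes to smaller subgroups. We therefore work with homomorphisms defined on unspecified finite index subgroups. The addition of endomorphisms with commuting images, and the derivation of refinements from a splitting lemma, are classical ideas of Fitting \cite{Fitt}, Ko\v r\'\i nek \cite{Kori} and Baer \cite{Baer}. The new point is that, in the virtual setting, finite generation alone gives the splitting lemma (Proposition 2.3).


\section{Virtual endomorphisms}

In this section and the next one, $G$ is an arbitrary group. Consider the homomorphisms $f:H\to G$, where $H$ has finite index in $G$, and identify two of them if they agree on a finite index subgroup. We call an equivalence class a {\it germ}. A formula holds {\it virtually} if it holds whenever its variables lie in a suitable finite index subgroup. Preimages of finite index subgroups have finite index, so germs can be composed. They form a monoid, with identity $1$ and with the trivial homomorphism as $0$.

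Two subgroups of $G$ are {\it commensurate} if their intersection has finite index in both. The subgroups $f(H)$ given by the representatives of a germ $f$ are commensurate, and we call each of them an {\it image} of $f$. We say that $f$ has {\it finite type} if its images are finitely generated. In that case $hfk$ has finite type for all germs $h,k$.

Write $f\perp g$ if virtually $f(x)g(y)=g(y)f(x)$. Then $x\mapsto f(x)g(x)$ defines a germ, denoted by $f+g$. The following rules are immediate from the definitions.
\begin{itemize}
\item[(R1)] If $f\perp g$, then $hfk\perp hgk'$ and $h(f+g)k=hfk+hgk$ for all germs $h,k,k'$.
\item[(R2)] If $f\perp g$, $h\perp f$ and $h\perp g$, then $h\perp(f+g)$. A sum of pairwise orthogonal germs does not depend on their order or bracketing.
\item[(R3)] If $f+g=f+g'$, then $g=g'$.
\end{itemize}
In particular, a germ which commutes with two of the germs $f,g,f+g$ commutes with the third.

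A germ $c$ is {\it central} if $c\perp1$. Let $\ZZ$ be the set of central germs, and let $\II\subset\ZZ$ be the set of those of finite type. We call a germ $f$ {\it normal} if $f\ZZ\subset\ZZ$. This implies $f\II\subset\II$.

{\bf Lemma 2.1.} {\it
\begin{enumerate}
\item A central germ is orthogonal to every germ. The set $\ZZ$ is an abelian group under addition, and $\ZZ k\subset\ZZ$ and $\II k\subset\II$ for every germ $k$.
\item If $f\perp g$ and $f+g=1$, then $f$ is normal. Sums and products of normal germs are normal.
\item $\II$ is a vector space over $\Q$. If $f$ is normal, the maps $c\mapsto fc$ and $c\mapsto cf$ are $\Q$-linear on $\II$.
\end{enumerate}}

{\bf Proof.} Part 1 follows from (R1) and (R2). The opposite of $c\in\ZZ$ is $x\mapsto c(x)^{-1}$, which is a germ because $c\perp c$.

Let $f+g=1$ and $c\in\ZZ$. We have $fc\perp f$ since $c\perp1$, and $fc\perp g$ since $f\perp g$. So $fc\perp1$. The rest of Part 2 is clear.

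The set $\II$ is a subgroup of $\ZZ$. An element $c\in\II$ has a finitely generated abelian image, hence also an image $L$ which is free abelian of finite rank. So $nc=0$ implies $c=0$ for $n\ge1$. The $n$-th powers form a finite index subgroup of $L$. On its preimage, sending $x$ to the $n$-th root of $c(x)$ in $L$ defines $c'\in\II$ with $nc'=c$. Thus $\II$ is a $\Q$-vector space. The two maps in Part 3 are additive, hence linear. \qed

A {\it frame} is a finite family $(p_1,\dots,p_m)$ of germs such that $p_i\perp p_j$ and $p_ip_j=0$ for $i\neq j$, and $p_1+\dots+p_m=1$. Its members are idempotent and normal. The projections onto the factors of a virtual decomposition form a frame.

{\bf Lemma 2.2.} {\it Every frame consists of the projections of some virtual decomposition.}

{\bf Proof.} Fix representatives of the $p_i$. If $H$ is a small enough finite index subgroup, then the groups $A_i=p_i(H)$ commute with each other, their product contains $H$, and $p_i$ is defined on every $A_j$, being the identity for $j=i$ and trivial for $j\ne i$. So the product is direct and its projections are the $p_i$. \qed

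The next result plays the role of Fitting's lemma.

{\bf Proposition 2.3.} {\it Let $s,t$ be germs such that $s\perp t$, $s+t=1$ and $st\in\II$. Then there is a frame $(e,\be)$ such that
\begin{itemize}
\item $e\in s+\II$ and $\be\in t+\II$,
\item $e$ and $\be$ commute with every normal germ that commutes with $s$,
\item $es+\be t$ is invertible.
\end{itemize}}

{\bf Proof.} The germs $s$ and $t$ are normal and commute. Set $c=st$. We make $\II$ a $\Q[T]$-module by $T\cdot d=sd$. Then $td=(1-T)\cdot d$ and $cd=T(1-T)\cdot d$ for $d\in\II$.

{\bf Assertion 1.} {\it There is a non-zero polynomial $P$ such that $P\cdot c=0$.}

Let $L$ be an image of $c$ which is free abelian of finite rank. Since $sc=cs$, the germ $s$ maps a finite index subgroup of $L$ into $L$. It thus induces an endomorphism $S$ of $L\otimes\Q$, and for each $k$ we have virtually $s^kc(x)=S^k(c(x))$. Any non-zero $P\in\Z[T]$ with $P(S)=0$ will do.

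Let $\PP$ be the set of $F\in\Q[T]$ with $F(0),F(1)\in\{0,1\}$. Such an $F$ is uniquely written as $F=F(1)T+F(0)(1-T)+T(1-T)F^\circ$ with $F^\circ\in\Q[T]$. We define a germ by
\[
F[s]=F(1)\,s+F(0)\,t+F^\circ\cdot c\,.
\]
Then $1[s]=1$, $T[s]=s$, $(1-T)[s]=t$, and $F[s]$ depends only on $F$ modulo $Q=T(1-T)P$. By Lemma 2.1, $F[s]$ commutes with every normal germ that commutes with $s$.

{\bf Assertion 2.} {\it Let $F,F_1\in\PP$. If $F+F_1\in\PP$, then $F[s]\perp F_1[s]$ and $(F+F_1)[s]=F[s]+F_1[s]$. In all cases, $(FF_1)[s]=F[s]F_1[s]$.}

If $F+F_1\in\PP$, each of the terms $s,t$ occurs in at most one of $F[s],F_1[s]$, and the remaining terms are central. This gives the first claim. Next, $s^2=s-c$, $ts=c$ and $cs=T\cdot c$, so
\[
F[s]\,s=F(1)\,s+\big(F(0)-F(1)+TF^\circ\big)\cdot c=(FT)[s]\,.
\]
In the same way $F[s]\,t=(F(1-T))[s]$. We also have $F[s]\,d=F\cdot d$ for $d\in\II$, so $F[s](F_1^\circ\cdot c)=(T(1-T)FF_1^\circ)[s]$. Expanding $F_1[s]$ and using the first claim, we get the second.

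Now write $Q=T^kQ_1$ with $Q_1(0)\ne0$. Note that $k\ge1$ and $Q_1(1)=0$. Choose $E\in\Q[T]$ with $E\equiv0$ modulo $T^k$ and $E\equiv1$ modulo $Q_1$. Then $E(0)=0$, $E(1)=1$, and $Q$ divides $E(1-E)$. So $e=E[s]$ and $\be=(1-E)[s]$ form a frame with the first two properties.

The polynomial $R=ET+(1-E)(1-T)$ is congruent to $1-T$ modulo $T^k$ and to $T$ modulo $Q_1$. Hence it has an inverse $R_1$ modulo $Q$. Both $R$ and $R_1$ take the value $1$ at $0$ and at $1$, so they lie in $\PP$. By Assertion 2, $R_1[s]$ is an inverse of $R[s]=es+\be t$. \qed


\section{Refinements}

A {\it commensuration} of $G$ is an isomorphism $\theta:H\to H'$ between finite index subgroups. We call it {\it central} if one finite index subgroup of $G$ centralizes $x^{-1}\theta(x)$ for all $x\in H$. Every invertible germ in $1+\ZZ$ is represented by a central commensuration.

{\bf Theorem 3.1.} {\it Let $(A_1,\dots,A_m)$ and $(B_1,\dots,B_n)$ be virtual decompositions of a group $G$. Assume that the $A_i$ are finitely generated, with at most one exception. Then there exist a virtual decomposition $(C_{ij})_{1\le i\le m,\,1\le j\le n}$ of $G$ and a central commensuration $\theta:H\to H'$ such that
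\begin{itemize}
\item $\theta(A_i\cap H)$ is commensurate with $C_{i1}\times\dots\times C_{in}$ for all $i$,
\item $B_j$ is commensurate with $C_{1j}\times\dots\times C_{mj}$ for all $j$.
\end{itemize}}

The hypothesis holds whenever $G$ is finitely generated, since each $A_i$ is a quotient of a finite index subgroup.

{\bf Corollary 3.2.} {\it Suppose that $A_1\times\dots\times A_m\sim B_1\times\dots\times B_n$, where the $A_i$ are finitely generated with at most one exception. Then there are groups $C_{ij}$ with $A_i\sim\prod_jC_{ij}$ and $B_j\sim\prod_iC_{ij}$ for all $i,j$.}

Indeed, if $G$ is a common finite index subgroup of the two products, then $(A_i\cap G)$ and $(B_j\cap G)$ are virtual decompositions of $G$.

We begin the proof of Theorem 3.1 with the case of two factors. The germs $u,v$ used below are the usual intertwiners of a pair of projections in linear algebra.

{\bf Proposition 3.3.} {\it Let $(p,\bp)$ and $(q,\bq)$ be frames, with $p$ or $\bp$ of finite type. Then there is an invertible germ $\theta\in1+\ZZ$ such that $\theta p\theta^{-1}$ commutes with $q$, and such that $\theta$ commutes with every normal germ that commutes with $p$ and $q$.}

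{\bf Proof.} By symmetry we may assume that $p$ has finite type. Set
\[
s=pqp+\bp\bq\bp\,,\qquad t=p\bq p+\bp q\bp\,.
\]
By (R1) the four terms are pairwise orthogonal, and $s+t=1$.

{\bf Assertion 1.} {\it The germ $pq\bp$ is central and $p\bq\bp=-pq\bp$. The same holds after exchanging $p$ with $\bp$, or $q$ with $\bq$, or the two frames with each other.}

From $p\perp\bp$ and (R1) we get $pq\bp\perp\bp$ and $pq\bp\perp pqp$. From $q\perp\bq$ we get $pq\bp\perp p\bq p$. Since $\bp+pqp+p\bq p=1$, the germ $pq\bp$ is central. Finally, $pq\bp+p\bq\bp=p\bp=0$. Finite type was not used, so the symmetric statements hold too.

{\bf Assertion 2.} {\it The germs $s,t$ commute with $p$ and $q$. Moreover,
\[
s=qpq+\bq\bp\bq\,,\qquad t=\bq p\bq+q\bp q\,,\qquad st\in\II\,.
\]}

Clearly $ps=pqp=sp$. Applying Assertion 1 twice in each case gives
\[
q\bp\bq\bp=-qp\bq\bp=qpq\bp\,,\qquad \bp\bq\bp q=-\bp\bq pq=\bp qpq\,.
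\]
Hence $qs=qpq(p+\bp)=qpq$ and $sq=(p+\bp)qpq=qpq$. Exchanging $(p,q)$ with $(\bp,\bq)$ fixes $s$, so $\bq s=\bq\bp\bq$. Adding gives the formula for $s$. The statements on $t$ follow by exchanging $q$ and $\bq$.

The germ $b=\bp qp$ is central and of finite type, so $b\in\II$. By Assertion 1 again,
\[
st=pqp\bq p+\bp\bq\bp q\bp=pq\bp qp+\bp qpq\bp=pq\,b+b\,q\bp\in\II\,.
\]

We can now apply Proposition 2.3 to $s,t$. It gives a frame $(e,\be)$ whose members commute with $p,\bp,q,\bq$. Set
\[
u=qp+\bq\bp\,,\qquad u'=pq+\bp\bq\,,\qquad v=\bq p+q\bp\,,\qquad v'=p\bq+\bp q\,,
\]
\[
\theta=eu+\be v\,,\qquad \theta'=eu'+\be v'\,.
\]
By Assertion 2, $u'u=uu'=s$ and $v'v=vv'=t$. So $\theta'\theta=\theta\theta'=es+\be t$, and $\theta$ is invertible. From $up=qu$ and $vp=\bq v$ we obtain
\[
\theta p\theta^{-1}=eq+\be\bq\,,
\]
and this germ commutes with $q$.

Expanding $u=(p+\bp)u$ and $v=(p+\bp)v$, we see from Assertion 1 that $u\in s+\ZZ$ and $v\in t+\ZZ$. Therefore $\theta\in s^2+t^2+\ZZ=1+\ZZ$. Lastly, a normal germ which commutes with $p$ and $q$ commutes with $s,u,v$, hence with $e,\be$, hence with $\theta$. \qed

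{\bf Proof of Theorem 3.1.} Let $(p_i)$ and $(q_j)$ be the frames of the two decompositions. Write $\bp_i=\sum_{k\ne i}p_k$ and $\bq_j=\sum_{l\ne j}q_l$. For each $i$, one of $p_i,\bp_i$ has finite type. This remains true when the frame $(p_i)$ is conjugated by an invertible germ.

We go through the pairs $(i,j)$ in lexicographic order. Suppose that $p_k$ commutes with $q_l$ for all $(k,l)<(i,j)$. Let $\theta_{ij}$ be given by Proposition 3.3 for $(p_i,\bp_i)$ and $(q_j,\bq_j)$. The germs $p_k$ with $k<i$ and $q_l$ with $l<j$ are normal and commute with $p_i$ and $q_j$, so they commute with $\theta_{ij}$. Thus, after the whole frame $(p_k)$ is replaced by its conjugate under $\theta_{ij}$, the germ $p_k$ commutes with $q_l$ for all $(k,l)\le(i,j)$.

The set $1+\ZZ$ is closed under composition. So we end with an invertible germ $\theta\in1+\ZZ$ such that, for the original frame, each $p_i'=\theta p_i\theta^{-1}$ commutes with each $q_j$. The germs $p_i'q_j=q_jp_i'$ then form a frame. Let $(C_{ij})$ be a corresponding virtual decomposition (Lemma 2.2). The groups $\prod_jC_{ij}$ and $\prod_iC_{ij}$ are images of $p_i'$ and $q_j$ respectively, and the theorem follows. \qed


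\section{Virtual Remak decompositions}

{\bf Theorem 4.1.} {\it Let $(A_1,\dots,A_m)$ and $(B_1,\dots,B_n)$ be virtual Remak decompositions of a finitely generated group $G$. Then $m=n$, and there exist $\sigma\in\Sym_m$ and a central commensuration $\theta:H\to H'$ such that $\theta(A_i\cap H)$ is commensurate with $B_{\sigma(i)}$ for all $i$. In particular, $A_i\sim B_{\sigma(i)}$.}

{\bf Theorem 4.2.} {\it Let $G$ be a finitely generated group which satisfies one of the following conditions.
\begin{enumerate}
\item $G$ has the minimal condition on centralizers.
\item $G$ has finite asymptotic dimension.
\item $G$ has finite homological dimension over $\Q$.
\end{enumerate}
Then $G$ has a virtual Remak decomposition. If $G$ is also virtually torsion-free, it has a virtual strong Remak decomposition.}

Condition 1 holds for every linear group over a field, because its centralizers are its intersections with certain linear subspaces of a matrix algebra. For a finite group, the decomposition is the empty one.

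{\bf Corollary 4.3.} {\it Let $C$ be a finitely generated group which has a virtual Remak decomposition, and let $A,B$ be arbitrary groups.
\begin{enumerate}
\item If $A\times C\sim B\times C$, then $A\sim B$.
\item If $B^n\sim C^n$ for some $n\ge1$, then $B\sim C$.
\end{enumerate}}

{\bf Corollary 4.4.} {\it Let $X,Y,Z$ be connected aspherical CW complexes, with $Z$ finite. If $X\times Z$ and $Y\times Z$ have homotopy equivalent finite covers, then so do $X$ and $Y$.}

{\bf Proof of Theorem 4.1.} Apply Theorem 3.1. Since the $A_i$ and the $B_j$ are virtually indecomposable, each row and each column of $(C_{ij})$ has exactly one infinite entry. These entries determine $\sigma$. \qed

{\bf Proof of Theorem 4.2.} Suppose that $G$ has no virtual Remak decomposition. Then it has a virtual decomposition $(A_1,B_1)$ with infinite factors, one of which, say $B_1$, again has no virtual Remak decomposition. Repeating this, we get infinite finitely generated subgroups $A_i,B_i$ such that $(A_1,\dots,A_k,B_k)$ is a virtual decomposition of $G$ for every $k$. We show that this contradicts each condition.

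{\bf Case 1.} The minimal and maximal conditions on centralizers are equivalent, since taking centralizers is an order-reversing involution on the set of centralizers. Choose a finite index subgroup $H$ for which $Z_G(H)$ is maximal. An element which centralizes some finite index subgroup then centralizes $H$. After intersecting with $H$, we may assume that all the $A_i,B_i$ lie in $H$.

Suppose that $r$ of the groups $A_1,\dots,A_k$ are abelian. Then $K=A_1\times\dots\times A_k\times B_k$ has a direct factor $L\simeq\Z^r$. It is central in $K$, hence in $H$. The transfer $H\to K/[K,K]$, followed by the projection to $L$, therefore restricts on $L$ to $x\mapsto x^{[H:K]}$. So $r$ is at most the rank of $H/[H,H]$. It follows that infinitely many $A_i$ are non-abelian. For each of them, $Z_G(A_1\cdots A_{i-1})$ contains $A_i$ and $Z_G(A_1\cdots A_i)$ does not. This gives an infinite descending chain of centralizers.

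{\bf Case 2.} A Cayley graph of $A_i$ contains a bi-infinite geodesic. So $\Z^k$ embeds quasi-isometrically in $A_1\times\dots\times A_k\times B_k$, hence in $G$. The asymptotic dimension of $G$ is thus at least $k$ for all $k$.

{\bf Case 3.} The trivial $\Q A_i$-module $\Q$ is finitely presented. It is not projective, because $A_i$ is infinite, so it is not flat. Choose a $\Q A_i$-module $M_i$ with $H_1(A_i;M_i)\ne0$. By the K\"unneth formula, $H_k(A_1\times\dots\times A_k;M_1\otimes\dots\otimes M_k)\ne0$. So the homological dimension of $G$ over $\Q$ is at least $k$ for all $k$.

For the last statement, intersect the factors with a torsion-free subgroup of finite index. \qed

{\bf Proof of Corollaries 4.3 and 4.4.} In Part 1 we may cancel one factor at a time, so assume that $C$ is virtually indecomposable. Corollary 3.2 gives
\[
A\sim C_{11}\times C_{12}\,,\qquad B\sim C_{11}\times C_{21}\,,\qquad C\sim C_{21}\times C_{22}\sim C_{12}\times C_{22}\,.
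\]
If $C_{22}$ is infinite, then $C_{12}$ and $C_{21}$ are finite. Otherwise both are commensurable with $C$. In either case $A\sim B$.

In Part 2, Corollary 3.2 shows that $B$ is commensurable with a product of some of the factors of a virtual Remak decomposition of $C^n$. By Theorem 4.1 applied to $C^n$, each commensurability class of factors occurs equally often in $B$ and in $C$.

Corollary 4.4 is Part 1 applied to fundamental groups, since $\pi_1(Z)$ satisfies Condition 3. \qed


\section{The monoid of commensurability classes}

We write commutative monoids additively. Such a monoid is {\it conical} if $a+b=0$ implies $a=b=0$. It is a {\it refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there are $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. A submonoid is {\it divisor-closed} if it contains $a$ and $b$ whenever it contains $a+b$.

Recall that $\CC$ is the monoid of commensurability classes of finitely generated groups. All the virtual factors of the powers of a given group $G$ lie in one countable divisor-closed submonoid, because each $G^n$ has only countably many finitely generated subgroups.

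{\bf Theorem 5.1.} {\it A countable commutative monoid is isomorphic to a divisor-closed submonoid of $\CC$ if and only if it is a conical refinement monoid.}

For example, the monoid $\Q_{\ge0}$ yields pairwise non-commensurable finitely generated groups $G_r$ with $G_r\times G_{r'}\sim G_{r+r'}$, and with no other virtual factors up to commensurability.

The theorem is in the spirit of Ketonen's work on products of Boolean algebras \cite{Keto}. Our groups are finitely generated subgroups of infinite products, like those used by Meier \cite{Meier} to obtain a group isomorphic to its square. The first finitely generated group with that property is due to Tyrer Jones \cite{Tyrer}; see \cite{ChDrIo} for recent examples. Here we must also control all the factors and all the isomorphisms between them. We do so with a Coxeter group and the following known results.

{\bf Proposition 5.2.} {\it
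\begin{enumerate}
\item {\rm (Dobbertin \cite{Dobb}; uniqueness is Vaught's back-and-forth argument. See also \cite[Chapter 4]{Wehr}.)} Let $M$ be a countable conical refinement monoid and let $m\in M\setminus\{0\}$. There exist a compact metrizable totally disconnected space $Y_m$ and a finitely additive map $\mu$ from its clopen subsets to $M$ such that $\mu(Y_m)=m$, such that $\mu(U)=0$ exactly when $U=\emptyset$, and such that every equality $\mu(U)=m_1+m_2$ comes from a clopen partition $U=U_1\sqcup U_2$ with $\mu(U_i)=m_i$. The pair $(Y_m,\mu)$ is unique up to a homeomorphism preserving $\mu$.
\item {\rm (Balasubramanya, Fournier-Facio and Genevois \cite{BaFoGe}.)} Every countable group embeds in a finitely generated simple group with Serre's property {\rm FA}.
\item {\rm (Forester \cite[Corollary 1.3]{Fore}; see also \cite{Guir}.)} Suppose that a group splits in two ways as an amalgam $A*_KB$ with $K\ne A,B$. If the two Bass-Serre trees have the same elliptic subgroups, they are equivariantly isomorphic.
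\item {\rm (Bourbaki, Solomon; see \cite[Proposition 4.2]{Paris}.)} In a Coxeter group, every finite subgroup lies in a finite parabolic subgroup, and the intersection of two finite parabolic subgroups is parabolic.
\end{enumerate}}

For Part 2, one first embeds the group in a finitely generated one. By \cite{BaFoGe}, this embeds in a finitely generated simple group with no loxodromic element in any action on a hyperbolic space, which implies FA by \cite[I.6.5]{Serre}. Part 4 holds in infinite rank because each instance involves only finitely many generators.

{\bf Proof of Theorem 5.1.} The monoid $\CC$ is conical, and has refinement by Corollary 3.2. Both properties pass to divisor-closed submonoids.

Conversely, let $M\ne\{0\}$ be a countable conical refinement monoid. Let $X$ be the disjoint union of countably infinitely many copies of each $Y_m$. Let $\BB$ be the countable set of compact open subsets of $X$, and extend $\mu$ additively to $\BB$. By refinement, each non-empty $U\in\BB$ has the properties which characterize $Y_{\mu(U)}$. Hence two disjoint members of $\BB$ of equal measure are exchanged by a $\mu$-preserving homeomorphism of $X$. Any two members of equal measure are disjoint from a third one of that measure. So there is a countable group $\Lambda$ of $\mu$-preserving homeomorphisms of $X$ whose orbits on $\BB$ are the fibers of $\mu$.

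Choose an injection $\nu:M\times M\to\{4,6,8,\dots\}$. Let $W$ be the Coxeter group with generators $s_U$, $U\in\BB$, and labels
\[
m_{UV}=\nu\big(\mu(U\cap V),\mu(U\cup V)\big)\quad\text{for } U\ne V\,.
\]
The group $\Lambda$ acts on $W$ by permuting the generators. Every finite set of at least three generators spans an infinite irreducible Coxeter group, so $W$ has trivial center.

{\bf Assertion 1.} {\it For each $\gamma\in\Aut(W)$ there is a $\mu$-preserving homeomorphism $g$ of $X$ such that $\gamma(s_U)$ is conjugate to $s_{gU}$ for all $U\in\BB$.}

The labels are even, so the abelianization of $W$ is a vector space over $\Z/2\Z$ with basis $(s_U)$. By Proposition 5.2, the maximal finite subgroups of $W$ are the conjugates of the dihedral groups $W_{UV}=\langle s_U,s_V\rangle$. The non-trivial intersections of two distinct maximal finite subgroups are exactly the conjugates of the groups $\langle s_U\rangle$. So there is a permutation $\pi$ of $\BB$ such that $\gamma(s_U)$ is conjugate to $s_{\pi U}$. The abelianization shows that $\gamma(W_{UV})$ is conjugate to $W_{\pi U\,\pi V}$. Comparing orders, we see that $\pi$ preserves $\mu(U\cap V)$ and $\mu(U\cup V)$ for $U\ne V$.

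The empty set is the only member of $\BB$ which is disjoint from all the others, so $\pi$ fixes it. Hence $\pi$ preserves $\mu$ and disjointness. It also preserves inclusion, because $U\subset V$ if and only if every member of $\BB$ disjoint from $V$ is disjoint from $U$. By Stone duality, $\pi$ is induced by a homeomorphism $g$.

We now construct the groups. Let $\Omega$ be the group of complex roots of unity and $\Omega_n$ its subgroup of order $n$. Choose finitely generated simple groups $A,B$ with property FA, each containing $D=(W\rtimes\Lambda)\times\Omega$. We arrange that $A\not\simeq B$ by making $B$ contain also a countable group which does not embed in $A$. Let $E=A*B$, and write $k_A,k_B$ for the two copies of $k\in D$ in $E$. The group $E$ is finitely generated and perfect, and has no proper subgroup of finite index.

For $x\in X$, let $\chi_x:W\to\{\pm1\}$ be the homomorphism with $\chi_x(s_U)=-1$ exactly when $x\in U$. Set $n(x)=\nu(\mu(\{x\}),0)$ if $x$ is isolated, and $n(x)=2$ otherwise. Let $K_x=W\times\Omega_{n(x)}\subset D$, and define $\varphi_x\in\Aut(K_x)$ by $\varphi_x(w,\omega)=(w,\chi_x(w)\omega)$. Let $G_x=E/N_x$ be obtained from $E$ by adding the relations
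\[
k_A=\varphi_x(k)_B\quad\text{for }k\in K_x\,.
\]
So $G_x$ is an amalgam $A*_{K_x}B$, and $K_x\ne A,B$ since $K_x$ has non-trivial center. For $U\in\BB$, set
\[
N_U=\bigcap_{x\in U}N_x\,,\qquad G_U=E/N_U\,,
\]
with $N_\emptyset=E$. The function $x\mapsto\chi_x(w)$ is locally constant, so each defining relation of $G_x$ holds in $G_y$ for all $y$ near $x$. Therefore
\begin{equation}\label{open}
\{x\in X;\ a\in N_x\}\ \text{ is open for every } a\in E\,.
\end{equation}

{\bf Assertion 2.} {\it If $\mu(U)=\mu(V)$, then $G_U\simeq G_V$. If $U\cap V=\emptyset$, then the natural map $G_{U\cup V}\to G_U\times G_V$ is an isomorphism.}

For $f\in\Lambda$, conjugation by $f_A$ on $A$ and by $f_B$ on $B$ defines an automorphism of $E$ which sends $N_x$ to $N_{fx}$. This gives the first claim.

For the second we must show that $N_UN_V=E$. First take points $x\ne y$, and $w\in W$ with $\chi_x(w)\ne\chi_y(w)$. In $E/N_xN_y$, the two relations for $w$ give $(-1)_B=1$, and we also have $(-1)_A=(-1)_B$. Since $A$ and $B$ are simple, $N_xN_y=E$.

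Suppose that $N_UN_V\ne E$, and choose a maximal proper normal subgroup $P\supset N_UN_V$. The group $E/P$ is simple and non-abelian. So, if $P$ contains an intersection of finitely many normal subgroups, it contains one of them. If $P$ contained no $N_x$ with $x\in U$, then by \eqref{open} we could cover $U$ by finitely many $U_i\in\BB$ with $N_{U_i}\not\subset P$. This is impossible since $\bigcap_iN_{U_i}\subset N_U$. So $P\supset N_x$ for some $x\in U$, and likewise $P\supset N_y$ for some $y\in V$. This contradicts $N_xN_y=E$.

{\bf Assertion 3.} {\it Every direct decomposition $G_U=P\times Q$ is the decomposition $G_{U_1}\times G_{U_2}$ given by a partition of $U$ into two members of $\BB$.}

The center of $G_x$ lies in the center of $A$, so it is trivial. Hence, for $x\in U$, we have $G_x=P_x\times Q_x$, where $P_x,Q_x$ are the images of $P,Q$. The projections $A',A''$ of $A$ to these factors have property FA and commute. So $A'\times A''$ fixes a vertex of the Bass-Serre tree. This group contains $A$, which fixes only one vertex, so $A'\times A''=A$. As $A$ is simple, it lies in $P_x$ or in $Q_x$. The same holds for $B$, and $A\cap B\ne\{1\}$ in $G_x$. Thus exactly one of $P_x,Q_x$ is trivial.

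The groups $P,Q$ are finitely generated. By \eqref{open}, the sets $U_1=\{x\in U;\ Q_x=\{1\}\}$ and $U_2=\{x\in U;\ P_x=\{1\}\}$ are open. They partition $U$. We have $P\subset G_{U_1}$ and $Q\subset G_{U_2}$, so both inclusions are equalities.

{\bf Assertion 4.} {\it If there is an isomorphism $\psi:G_U\to G_V$, then $\mu(U)=\mu(V)$.}

By Assertion 3, the direct factors of $G_U$, ordered by inclusion, correspond to the compact open subsets of $U$. So $\psi$ induces a homeomorphism $h:U\to V$. By \eqref{open}, the kernel of $G_U\to G_x$ is the union of the factors $G_{U'}$ with $x\notin U'$. Hence $\psi$ induces isomorphisms $\psi_x:G_x\to G_{h(x)}$. By compactness, it suffices to show that each $x\in U$ has a neighborhood on which $h$ preserves $\mu$.

Fix $x$. In $G_x$ and in $G_{h(x)}$, a subgroup is elliptic if and only if it lies in a subgroup with property FA. So $\psi_x$ induces an isomorphism of the Bass-Serre trees, by Proposition 5.2. Composing $\psi$ with an inner automorphism does not change $h$. Since $A\not\simeq B$, we may thus assume that $\psi_x$ restricts to automorphisms $\alpha$ of $A$ and $\beta$ of $B$. This condition involves only the images of finitely many generators. By \eqref{open}, $\psi_y$ restricts to the same $\alpha$ and $\beta$ for all $y$ in a compact open neighborhood $O\subset U$ of $x$.

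The intersection of $A$ and $B$ in $G_y$ is the amalgamated subgroup. So, for $y\in O$, both $\alpha$ and $\beta$ map $K_y$ onto $K_{h(y)}$, and
\begin{equation}\label{twist}
\beta\circ\varphi_y=\varphi_{h(y)}\circ\alpha\quad\text{on }K_y\,.
\end{equation}
The center of $K_y$ has order $n(y)$, so $n(h(x))=n(x)$. If $x$ is isolated, this says that $\mu(\{h(x)\})=\mu(\{x\})$, as required.

Suppose that $x$ is not isolated. Then $\alpha$ and $\beta$ preserve $W\times\{\pm1\}$ and fix $-1$. Write $\alpha(w,1)=(\gamma(w),a(w))$ and $\beta(w,1)=(\gamma'(w),b(w))$, where $\gamma,\gamma'\in\Aut(W)$. Let $g$ be the homeomorphism attached to $\gamma$ by Assertion 1, and set $y'=g^{-1}h(y)$. Then $\chi_{h(y)}\circ\gamma=\chi_{y'}$. Comparing second coordinates in \eqref{twist} gives
\[
\chi_y\,\chi_{y'}=ab\quad\text{for all }y\in O\,.
\]
Assume that the character $ab$ is non-trivial. Then $y\ne y'$ for all $y\in O$. Moreover, $\{y,y'\}$ is the set of points $z$ such that $ab(s_{U'})=-1$ for all small enough neighborhoods $U'\in\BB$ of $z$. This set does not depend on $y$, so $O$ has at most two points. This is impossible since $x$ is not isolated. Thus $ab$ is trivial, $y'=y$ for all $y\in O$, and $h=g$ on $O$.

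We can now conclude. By Assertion 2, sending $\mu(U)$ to the class of $G_U$ defines a homomorphism $M\to\CC$. The groups $G_U$ have no proper subgroup of finite index, so two of them are commensurable only if they are isomorphic. By Assertion 4, the homomorphism is injective.

If $G_U\sim P\times Q$, then $G_U$ is isomorphic to a finite index subgroup $H$ of $P\times Q$. The subgroup $(H\cap P)\times(H\cap Q)$ has finite index in $H$, so it equals $H$. By Assertion 3, $P\sim G_{U_1}$ and $Q\sim G_{U_2}$ for some $U_1,U_2\in\BB$. So the image of $M$ is divisor-closed. \qed


\section{Two counterexamples}

We first show that finite generation cannot be dropped from Theorem 4.1. This is a standard kind of application of Corner's theorem \cite{Corn}: a countable ring whose additive group is reduced and torsion-free is the endomorphism ring of a countable torsion-free abelian group.

{\bf Proposition 6.1.} {\it There are countable strongly indecomposable abelian groups $A,B$ with $A\times A\simeq B\times B$ and $A\not\sim B$.}

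{\bf Proof.} Let $R=\Z[\frac12][x,y]/(x^2+y^2-1)$, and let $A$ be a countable torsion-free abelian group with $\End(A)=R$. The matrix
\[
\varepsilon=\frac12\begin{pmatrix}1+x&y\\ y&1-x\end{pmatrix}
\]
is idempotent, and the rotation by $\pi/2$ conjugates it to $1-\varepsilon$. So $B=\varepsilon(A^2)$ satisfies $B^2\simeq A^2$. We have $\End(B)=\varepsilon M_2(R)\varepsilon\simeq R$. A non-trivial decomposition of a finite index subgroup of $A$ or $B$ would give a non-trivial idempotent in the domain $R\otimes\Q$. So both groups are strongly indecomposable.

If $A\sim B$, some non-zero multiple of the identity of $B$ factors through $A$. Then a non-zero multiple of $\varepsilon$ is the product of a column and a row with entries in $R$. On the unit circle, the column is a nowhere vanishing section of the real line bundle ${\rm Im}\,\varepsilon$. This is the M\"obius bundle, which has no such section. \qed

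Next we show that commensurability cannot be replaced by quasi-isometry.

{\bf Proposition 6.2.} {\it There are finitely generated nilpotent groups $\Gamma_1,\dots,\Gamma_4$, no two of them quasi-isometric and none quasi-isometric to a product of two infinite finitely generated groups, such that $\Gamma_1\times\Gamma_2$ is quasi-isometric to $\Gamma_3\times\Gamma_4$.}

{\bf Proof.} Let $k$ be a subfield of $\C$, let $f\in k[x]$ be separable of degree $4$, and set $L=k[x]/(f)$. Let $\nn(f)=L^2\oplus k^2$ be the Lie algebra in which $k^2$ is central and
\[
[(a,b),(a',b')]=\big(\Tr(ab'-a'b),\ \Tr(x(ab'-a'b))\big)\,.
\]
Over $\C$, a linear form $(u,v)$ on $k^2$ gives the alternating form $\sum_i(u+v\xi_i)(a_ib_i'-a_i'b_i)$, where $\xi_1,\dots,\xi_4$ are the roots of $f$. It is degenerate at exactly four points $[u:v]$, and $k^2$ is both the center and the derived algebra. So $\nn(f)\otimes\C$ determines the set of roots up to $PGL_2(\C)$, and for $k=\R$ the algebra $\nn(f)$ determines the number of real roots. Also, $\nn(f)\otimes\C$ is indecomposable. Otherwise it would be a product of two Heisenberg algebras, and there would be only two degenerate points.

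Take $k=\Q(\sqrt2)$, with real embeddings $\iota_1,\iota_2$. Set $\lambda=2+\sqrt2$ and $f_d=(x^2-d)(x^2-\lambda^2d)$ for $d\in k^*$. Rescaling $x$ shows that the real Lie algebra $\nn(\iota_jf_d)$ depends only on $j$ and on the sign of $\iota_j(d)$. Denote it by $\nn_j^\pm$. The roots of $\iota_jf_d$ have cross-ratio $\iota_j\big((\lambda-1)^2/(\lambda+1)^2\big)$. These two numbers are distinct and lie in $(0,\frac12)$, and at most one of the six cross-ratios of four points lies in that interval. So the complexifications for $j=1$ and $j=2$ are not isomorphic. They are conjugate under an automorphism of $\C$, so neither has a $\Q$-form. Thus the four algebras $\nn_j^\pm$ are indecomposable, pairwise non-isomorphic, and have no $\Q$-form.

Let $\Gamma_1,\dots,\Gamma_4$ be finitely generated torsion-free nilpotent groups whose rational Lie algebras are the $\nn(f_d)$, viewed over $\Q$, for $d=1,-1,\sqrt2,-\sqrt2$. With $\iota_1(\sqrt2)>0$, their real Lie algebras are
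\[
\nn_1^+\times\nn_2^+\,,\qquad\nn_1^-\times\nn_2^-\,,\qquad\nn_1^+\times\nn_2^-\,,\qquad\nn_1^-\times\nn_2^+\,.
\]
So $\Gamma_1\times\Gamma_2$ and $\Gamma_3\times\Gamma_4$ are cocompact lattices in the same Lie group, hence quasi-isometric.

By Pansu's theorem \cite{Pansu}, quasi-isometric finitely generated nilpotent groups have isomorphic associated graded real Lie algebras. An algebra of class two is isomorphic to its graded algebra. So the Krull-Schmidt theorem for Lie algebras shows that no two $\Gamma_i$ are quasi-isometric. Suppose finally that $\Gamma_i$ is quasi-isometric to a product $P\times Q$ of infinite finitely generated groups. Then $P$ and $Q$ have polynomial growth, so they are virtually nilpotent by Gromov's theorem \cite{Grom}. By the same two theorems as before, the graded real Lie algebra of $P$ is one of the $\nn_j^\pm$. But it has a $\Q$-form, a contradiction. \qed


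\end{document}
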